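\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Rigidity from the curvature at one point]{Hermitian metrics of nonzero constant holomorphic sectional curvature: rigidity from the curvature at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Hermitian manifold of constant Chern holomorphic sectional curvature $c\neq0$ is conjectured to be K\"ahler. This is open in complex dimension at least four. We prove it in every dimension, without compactness or completeness, provided that the curvature tensor at a single point avoids an explicit algebraic set of large codimension. For example, strict $\frac13$-pinching of the bisectional curvature at one point is enough. We also obtain a torsion gap theorem, the toric case, and the noncompact locally conformally K\"ahler case.
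\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected smooth Hermitian manifold of complex dimension $n\ge2$. It is not assumed to be compact or complete unless we say so. We write $\nabla$, $T$, $R$ for the Chern connection, its torsion and its curvature. For unit vectors of type $(1,0)$, the bisectional and holomorphic sectional curvatures are
\[
B(x,y)=R(x,\bar x,y,\bar y),\qquad H(x)=B(x,x).
\]
A long-standing conjecture says that if $M$ is compact and $H\equiv c\ne0$, then $g$ is K\"ahler.

\subsection*{Known results}
The conjecture holds for $n=2$, by Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v skarov \cite{ADM}. The strongest results in higher dimensions are due to Qin and Tian \cite{QT}. They prove it without compactness for $n=3$, for balanced metrics with $n=4$, and for $n\geq4$ under rank bounds on the iterated curvature hull of $\nabla^{1,0}T$. They also prove it for $c<0$ on compact manifolds in Fujiki's class.

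Other known cases include compact locally conformally K\"ahler metrics \cite{CCN,HW} and metrics with Bismut-parallel torsion \cite{W}. See the introduction of \cite{CZ} for further special classes. The companion conjecture, that $H\equiv0$ forces $R=0$ on a compact manifold, is true for $n\le3$ \cite{BG,CZ} and false for $n\ge7$ \cite{QT}.

\subsection*{New results}
For $n\ge4$, the results above either impose further equations on the metric or assume something about the global structure of $M$. Our hypothesis is an open dense condition on the curvature at one point.

A \emph{null pair} at $p\in M$ is a pair of nonzero vectors $x,y\in T_p^{1,0}M$ such that
\[
R(x,\bar u,y,\bar u)=0\qquad\text{for all }u\in T_p^{1,0}M .
\]

\begin{theorem}\label{main}
Suppose that $H\equiv c\ne0$ and that some point of $M$ has no null pair. Then $g$ is K\"ahler, and hence is locally a complex space form.
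\end{theorem}

This solves a geometric realization problem of the type studied in \cite{BGKN}, for all curvature models outside a thin set. Let $\mathcal R_c$ be the real affine space of tensors on $\C^n$ that satisfy $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$ and $R(v,\bar v,v,\bar v)=c|v|^4$. It contains the space form tensor
\[
R^c_{i\bar jk\bar l}=\tfrac c2(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\]
Let $\mathcal N\subset\mathcal R_c$ be the set of tensors that have a null pair.

\begin{theorem}\label{real}
Let $c\neq0$.
\begin{enumerate}
\item The set $\mathcal N$ is real algebraic, has codimension at least $n^2-3n+4$, and does not contain $R^c$.
\item Every element of $\mathcal R_c$ is the curvature of some Hermitian metric at a point where $T=0$.
\item An element of $\mathcal R_c\setminus\mathcal N$ is the curvature at a point of a Hermitian metric with $H\equiv c$ if and only if it equals $R^c$.
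\end{enumerate}
\end{theorem}

\begin{theorem}\label{cases}
Suppose that $H\equiv c\ne0$. Then $g$ is K\"ahler in each of the following cases.
\begin{enumerate}
\item[(a)] At some point, $|B(x,y)-B(y,x)|<2|c|$ for all unit vectors $x,y$. In particular, it suffices that $K/3<|B|\le K$ at one point, for some $K>0$.
\item[(b)] $M$ is compact and $\int_M|T|^4\le\varepsilon_n\,c^2\operatorname{Vol}(M)$, where $\varepsilon_n>0$ depends only on $n$.
\item[(c)] $M$ is compact, and $(S^1)^n$ acts effectively by holomorphic isometries with a fixed point.
\item[(d)] $g$ is locally conformally K\"ahler.
\end{enumerate}
\end{theorem}

For comparison with (a), the space forms are $\frac12$-pinched. By (b), the Fubini--Study metric of curvature $c$ has a $C^1$-neighbourhood that contains no non-K\"ahler metric with $H\equiv c$. Part (d) removes the compactness assumption from \cite{CCN,HW} when $c\neq0$.

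We do not prove the full conjecture. The case that remains is that of metrics with a null pair at every point. Section~\ref{limit} shows where our argument stops.

\subsection*{Method}
Our first step resembles the linearization of the realization problem in \cite{BGKN}. There one writes the curvature at a point as a linear function of a jet of the metric and then studies the range of this linear map. We linearize in the variables $\bar z$ only. Along a slice $\bar z=\text{const}$ of the complexification, the metric is a holomorphic coframe, and the curvature is a linear differential expression in the first $\bar z$-derivative of that coframe.

In Section~\ref{coframes} we study the coframes for which the constant curvature tensor lies in the range of this operator. In the absence of null pairs they turn out to be algebraic, and a characterization of projective space identifies them. In Section~\ref{torsion} the Bianchi identities exclude the ones with torsion.

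\section{Linearizing in the antiholomorphic variables}\label{linear}

Our conventions are those of \cite{QT}. In holomorphic coordinates,
\[
\Gamma^p_{ik}=g^{p\bar q}\partial_ig_{k\bar q},\qquad
T^p_{ik}=\Gamma^p_{ik}-\Gamma^p_{ki},\qquad
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+\Gamma^p_{ik}\partial_{\bar j}g_{p\bar l}.
\]
In a unitary frame the Bianchi identities read
\begin{align}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}&=-\nabla_{\bar j}T^l_{ik},\label{B1}\\
\nabla_pR_{i\bar jk\bar l}-\nabla_iR_{p\bar jk\bar l}&=-T^r_{pi}R_{r\bar jk\bar l}.\label{B2}
\end{align}
From now on, $H\equiv c\neq0$. By polarization,
\begin{equation}\label{pol}
R(v,\bar u,v,\bar u)=c\,g(v,\bar u)^2\qquad\text{for all }u,v.
\end{equation}
Put $Q^{jl}_{ik}=R_{i\bar jk\bar l}+R_{i\bar lk\bar j}$ and $A^{jl}_{ik}=Q^{jl}_{ik}-Q^{jl}_{ki}$. Then \eqref{pol} and \eqref{B1} give
\begin{equation}\label{QA}
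Q^{jl}_{ik}=c(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})+\tfrac12A^{jl}_{ik},
\qquad
A^{jl}_{ik}=-\nabla_{\bar j}T^l_{ik}-\nabla_{\bar l}T^j_{ik}.
\end{equation}
Up to a constant factor, $A$ is the curvature defect of \cite{QT}. Nonzero vectors $x,y$ form a null pair exactly when $x^iy^kQ^{jl}_{ik}=0$ for all $j,l$, that is, when
\begin{equation}\label{null}
x^iy^kA^{jl}_{ik}=-2c\,(x^jy^l+x^ly^j)\qquad\text{for all }j,l.
\end{equation}
In particular, there is no null pair at a point where $|A|<|c|$.

\begin{lemma}
The metric $g$ is real analytic.
\end{lemma}

\begin{proof}
This fact is also used in \cite{QT}; we include a proof. For a Hermitian matrix function $h$, let $\mathcal Lh$ be the symmetrization of $\partial_i\partial_{\bar j}h_{k\bar l}$ in $i,k$ and in $j,l$. Equation \eqref{pol} expresses $\mathcal Lg$ as an analytic function of $g$ and its first derivatives.

The symbol of $\mathcal L$ at a real covector $\xi\ne0$ sends $h$ to the polynomial $|\xi(v)|^2h(v,\bar v)$, up to sign, so it is injective. Applying the formal adjoint $\mathcal L^*$ therefore gives a determined analytic elliptic system for $g$, with principal part $\mathcal L^*\mathcal L$. Smooth solutions of such systems are analytic \cite{Mo}.
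\end{proof}

On a small coordinate ball $N$ centred at $0$, we can thus extend the metric to an invertible holomorphic matrix $g_{k\bar l}(z,w)$ on $N\times N$. The original metric is recovered at $w=\bar z$. The formulas for $\Gamma$, $T$, $R$ and the identity \eqref{pol} extend as well.

Fix $w$. Let $V=\C^n$ and $W=\operatorname{Sym}^2V$. We write $a\cdot b=\frac12(a\otimes b+b\otimes a)$ and $a^2=a\cdot a$. Define a $V$-valued coframe $\theta$ and a $W$-valued $1$-form $\alpha$ on $N$ by
\[
\theta_l=g_{k\bar l}(z,w)\,dz^k,\qquad
\alpha_{jl}=-\frac1{2c}\Bigl(\frac{\partial\theta_l}{\partial w^j}+\frac{\partial\theta_j}{\partial w^l}\Bigr).
\]
For $v\in V$, let $\hat v$ be the vector field with $\theta(\hat v)=v$. Define $\Phi:N\to\Hom(V,W)$ by $\Phi v=\alpha(\hat v)$, and put
\begin{equation}\label{Pdef}
P_x(a,v)=\hat a(\Phi v)\big|_x\in W\qquad(x\in N,\ a,v\in V).
\end{equation}
The fields $\hat v$ are parallel for $\Gamma$. The formula for $R$ says that the covariant derivative of the $1$-form $\partial\theta_l/\partial w^j$ is $-R_{i\bar jk\bar l}$. Hence
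\[
P(a,v)_{jl}=\frac1{2c}\,\hat a^i\hat v^k\,(R_{i\bar jk\bar l}+R_{i\bar lk\bar j}),
\]
and \eqref{pol} becomes
\begin{equation}\label{sq}
P_x(v,v)=v^2 .
\end{equation}
Suppose that there is no null pair at the centre of the ball. Since $\PP(V)\times\PP(V)$ is compact, we may shrink $N$ so that, for all $w$ and $x$,
\begin{equation}\label{nz}
P_x(a,v)\ne0\qquad\text{whenever }a\ne0\text{ and }v\ne0.
\end{equation}

\section{A classification of coframes}\label{coframes}

In this section, $N$ is any connected complex $n$-manifold, $\theta$ is a holomorphic $V$-valued coframe, and $\Phi:N\to\Hom(V,W)$ is holomorphic. We define $P$ by \eqref{Pdef}, and $\nabla$ is the connection for which the fields $\hat v$ are parallel.

\begin{theorem}\label{hol}
If \eqref{sq} and \eqref{nz} hold on $N$, then there is a holomorphic $1$-form $\eta$ on $N$ with
\begin{equation}\label{std}
d\theta=\eta\wedge\theta,\qquad \nabla\eta=-2\,\eta\otimes\eta .
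\end{equation}
\end{theorem}

The first equation determines $\eta$ as a fixed multiple of the trace of $d\theta$. By the identity theorem, it is therefore enough to prove \eqref{std} on some nonempty open set. So we may shrink $N$ freely.

We first treat a special case, which does not need \eqref{nz}.

\begin{lemma}\label{SV}
Let $N\subset\C^n$, and let $\Omega$ be a $V$-valued alternating bilinear form on $\C^{n+1}$. Put $Z=(1,z)$ and $\kappa=\Omega(Z,dZ)$. If $\theta=\varphi\kappa$ for a holomorphic function $\varphi$, and \eqref{sq} holds, then \eqref{std} holds.
\end{lemma}

\begin{proof}
Identify a constant vector $v\in\C^n$ with $(0,v)\in\C^{n+1}$. Along a line $z+sv$, the vector $k=\kappa(v)$ is constant and $v=\varphi\hat k$. So \eqref{sq} gives $\frac d{ds}(\Phi k)=\varphi k^2$.

Fix $0\ne\lambda\in V^*$, and define scalar $1$-forms $\sigma=\lambda\circ\kappa$ and $\gamma=(\lambda\otimes\lambda)\circ\Phi\circ\kappa$. We have shown that $\partial_v(\gamma(v))=\varphi\,\sigma(v)^2$. Thus $\varphi\,\sigma\otimes\sigma$ is the symmetrized derivative of $\gamma$. It therefore satisfies the classical Saint-Venant identity: for constant vectors $a,b$,
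\begin{equation}\label{sv}
\partial_a^2\bigl(\varphi\,\sigma(b)^2\bigr)-2\partial_a\partial_b\bigl(\varphi\,\sigma(a)\sigma(b)\bigr)+\partial_b^2\bigl(\varphi\,\sigma(a)^2\bigr)=0 .
\end{equation}

We have $\partial_a(\sigma(b))=\lambda\Omega(a,b)$, which is alternating in $a,b$. At a point where $\sigma(a)=\sigma(b)=0$, equation \eqref{sv} thus reads
\[
6\varphi\,\bigl(\lambda\Omega(a,b)\bigr)^2=0 .
\]
So $\lambda\Omega$ vanishes on the hyperplane $\C Z\oplus\ker\sigma$, and hence is decomposable.

The forms $\lambda\Omega$ therefore make up an $n$-dimensional linear space of decomposable $2$-forms. Such a space either has a common linear factor $\ell$ or equals $\Lambda^2U$ with $\dim U=3$, because projective lines that meet pairwise are concurrent or coplanar. In the second case $n=3$, and contraction with $Z$ has rank at most $2$ on $\Lambda^2U$. This is impossible, since $\kappa$ is a coframe.

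So the space is $\ell\wedge(\C^{n+1})^*$. Moreover $\ell(Z)\neq0$, since otherwise $\kappa$ would have rank at most one. In suitable affine coordinates on $\{\ell=1\}$ we then have $\theta=\varphi\,dz$, with a new function $\varphi$.

Apply \eqref{sv} in these coordinates. Now $\sigma$ is an arbitrary nonzero constant form. Given $a$, choose $\sigma$ and $b$ with $\sigma(a)=0$ and $\sigma(b)=1$. This gives $\partial_a^2\varphi=0$, so $\varphi$ is affine.

Put $\eta=d\varphi/\varphi$. Then $d\theta=\eta\wedge\theta$ and $\eta(\hat v)=d\varphi(v)/\varphi^2$. Since $d\varphi(v)$ is constant, $\hat a(\eta(\hat v))=-2\eta(\hat a)\eta(\hat v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
We reduce to Lemma~\ref{SV}. Fix Hermitian norms on $V$ and $W$. By \eqref{nz}, after shrinking $N$ there are constants $m,m'>0$ with
\begin{equation}\label{bounds}
m|a||v|\le|P_x(a,v)|\le m'|a||v|\qquad(x\in N).
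\end{equation}

\smallskip\noindent\emph{Step 1: a two-point identity.}
For nearby points $x,y$, let $u=u(x,y)\in V$ be the unique small vector such that the time-one flow of $\hat u$ takes $x$ to $y$. The map $u$ is holomorphic and $u(y,x)=-u(x,y)$. The differential of $u(x,\cdot)$ at $x$ is $\theta_x$.

Put $\Delta=\Phi(y)-\Phi(x)$. Integrating \eqref{sq} along the flow gives
\begin{equation}\label{two}
\Delta u=u^2 .
\end{equation}
Write the derivative of $u$ in the variable $x$ along $\hat a$ as $-Ga$, where $G=G(x,y)\in\End V$. Then $G(x,x)=1$. Also $Gu=u$, because moving $x$ along $\hat u$ for time $s$ replaces $u$ by $(1-s)u$.

Differentiating \eqref{two} in $x$ gives $P_x(a,u)+\Delta Ga=2u\cdot Ga$. With $L=G^{-1}$, this becomes
\begin{equation}\label{chord}
\Delta b=2u\cdot b-P_x(Lb,u)\quad(b\in V),\qquad Lu=u .
\end{equation}

Consider the closed algebraic cone
\[
\mathcal K=\{L'\otimes u'\in\End V\otimes V:\ L'u'\in\C u'\}
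\]
and the linear map $\Lambda_x:\End V\otimes V\to\Hom(V,W)$ given by
\[
\Lambda_x(L'\otimes u')\,b=2(L'u')\cdot b-P_x(L'b,u').
\]
Equation \eqref{chord} says that $\Delta=\Lambda_x(L\otimes u)$. If $L'u'=tu'$, then \eqref{sq} gives
\begin{equation}\label{idem}
\Lambda_x(L'\otimes u')\,u'=t\,u'^2 .
\end{equation}
If moreover $u'\neq0$ and $\Lambda_x(L'\otimes u')=0$, then $t=0$, and then $L'=0$ by \eqref{nz}. Thus $\mathcal K\cap\ker\Lambda_x=0$.

It follows that the affine map $\Phi(x)+\Lambda_x$ extends to a finite morphism
\[
f_x:\overline{\mathcal K}\to\PP(\C\oplus\Hom(V,W))
\]
on the projective closure of $\mathcal K$. Indeed, it is a linear projection whose centre misses $\overline{\mathcal K}$. In particular, $\Lambda_x(\mathcal K)$ is a Zariski closed cone.

\smallskip\noindent\emph{Step 2: the image of $\Phi$ is algebraic.}
Let $Y\subset\Hom(V,W)$ be the Zariski closure of $\Phi(N)$. It is irreducible, and it is also the Zariski closure of the image of any nonempty open subset of $N$. By Step 1, $Y\subset\Phi(x)+\Lambda_x(\mathcal K)$ for every $x\in N$.

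We claim that $\dim Y=n$. Choose $x$ such that $\Phi(x)$ is a smooth point of $Y$. The tangent space $\mathcal T$ at this point lies in the closed cone $\Lambda_x(\mathcal K)$. It contains the $n$-dimensional space $\{P_x(v,\cdot):v\in V\}$, which is the image of $d\Phi_x$.

Let $\Psi\in\mathcal T$ and $0\ne v\in V$. For $\epsilon>0$, apply \eqref{idem} to $P_x(v,\cdot)+\epsilon\Psi\in\Lambda_x(\mathcal K)$. We obtain a unit vector $u_\epsilon$ and a scalar $t_\epsilon$ with
\[
P_x(v,u_\epsilon)+\epsilon\Psi u_\epsilon=t_\epsilon u_\epsilon^2 .
\]
By \eqref{sq}, this means
\[
\Psi u_\epsilon=P_x(a_\epsilon,u_\epsilon),\qquad a_\epsilon=(t_\epsilon u_\epsilon-v)/\epsilon .
\]
By \eqref{bounds}, $a_\epsilon$ is bounded. Hence $t_\epsilon u_\epsilon\to v$ as $\epsilon\to0$. Passing to a subsequence, we find $a\in V$ with $\Psi v=P_x(a,v)$.

Since $P_x(\cdot,v)$ is injective, $a$ is unique and is a holomorphic function of $[v]\in\PP(V)$. It is therefore constant, so $\Psi=P_x(a,\cdot)$. This proves the claim.

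Now shrink $N$ to a ball around $x$, so that $\Phi$ identifies $N$ with an open subset of the smooth locus of $Y$ in the Euclidean topology. We also arrange that $u$ and $L$ are defined on $N\times N$ and that $\|L-1\|<m/m'$.

\smallskip\noindent\emph{Step 3: the direction of $u$ is a rational function.}
We show that for distinct $x,y\in N$,
\begin{equation}\label{uniq}
b\neq0\ \text{ and }\ \Delta b\in\C b^2\quad\Longrightarrow\quad b\in\C u .
\end{equation}
Let $|b|=1$ and $\Delta b=tb^2$. By \eqref{sq} we have $P_x(u,b)+P_x(b,u)=2u\cdot b$. So \eqref{chord} gives
\[
P_x(u-tb,b)=P_x((L-1)b,u).
\]
Let $s$ be the sine of the angle between the lines $\C b$ and $\C u$. Then $|u-tb|\ge s|u|$. Also $|(L-1)b|\le s\|L-1\|$, because $(L-1)u=0$. By \eqref{bounds},
\[
ms|u|\le m's\|L-1\|\,|u| .
\]
This forces $s=0$ and proves \eqref{uniq}.

The set $\{(x,y,[b]):(y-x)b\in\C b^2\}$ is Zariski closed in $Y\times Y\times\PP(V)$. By \eqref{uniq}, it has exactly one point over each pair of distinct points of $N$. Hence $[u(x,y)]$ extends to a rational map $\pi:Y\times Y\dashrightarrow\PP(V)$. This map is symmetric in $x$ and $y$.

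\smallskip\noindent\emph{Step 4: a compactification.}
Let $X$ be the normalization of the projective closure $\overline Y$. We regard $N$ as an open subset of $X$. We claim that for each $x\in N$, the map $\pi_x=[u(x,\cdot)]$ extends to a morphism
\[
\pi_x:X\setminus\{x\}\to\PP(V).
\]

Let $Y_x\subset\overline{\mathcal K}$ be the Zariski closure of $\{L(x,y)\otimes u(x,y):y\in N\}$. It is irreducible, and $f_x:Y_x\to\overline Y$ is finite and surjective.

A point $y\in N\setminus\{x\}$ has only one preimage. To see this, let $\Lambda_x(L'\otimes u')=\Delta$ with $L'u'=tu'$. By \eqref{idem} and \eqref{uniq}, we may rescale so that $u'=u$. Then $t=1$ by \eqref{two}, and $L'=L$ by \eqref{nz}.

Thus $f_x:Y_x\to\overline Y$ is finite and birational, so $X$ is also the normalization of $Y_x$. The only point of $X$ above the vertex $0\in\mathcal K$ is $x$, because $\Phi(x)$ is a smooth point of $Y$. Finally, $L'\otimes u'\mapsto[u']$ defines a morphism on $\overline{\mathcal K}\setminus\{0\}$. This proves the claim.

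\smallskip\noindent\emph{Step 5: a birational morphism to $\PP^n$.}
Since $x$ is a smooth point and $n\ge2$, the bundle $\pi_x^*\mathcal O(1)$ extends to a line bundle $\mathcal A_x$ on $X$. Its sections coming from $V^*$ extend too. In a local analytic trivialization at $x$ they are the components of $u(x,\cdot)$, which are local coordinates. They have no other common zero. Hence the self-intersection number is
\[
\mathcal A_x^n=1 .
\]

On the blow-up of $X$ at $x$, the map $\pi_x$ is a morphism, and the exceptional divisor is a section. By Stein factorization, the fibres are connected. The singular locus of $X$ has dimension at most $n-2$, so a general fibre misses it. A general fibre is therefore a smooth irreducible curve. It maps isomorphically to a curve $C\subset X$ through $x$. A general section from $V^*$ vanishes on $C$ only at $x$, and simply, so $\mathcal A_x\cdot C=1$.

There are only countably many numerical classes of line bundles on $X$, and $N$ is not covered by countably many proper subvarieties. So there is a Zariski dense subset $S\subset N$ on which the numerical class of $\mathcal A_x$ is constant.

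Take distinct $x,x'\in S$. A general curve $C$ as above misses $x'$ and satisfies $\mathcal A_{x'}\cdot C=1$. So $\pi_{x'}$ maps $C$ isomorphically onto a line, and $C\cong\PP^1$. Thus $X$ is birational to a $\PP^1$-fibration over $\PP(V)$ with a section. Hence $X$ is rational.

On a smooth rational projective variety, every numerically trivial line bundle is trivial. Apply this on a resolution of $X$, and use the projection formula and the normality of $X$. It follows that the bundles $\mathcal A_x$ with $x\in S$ are all isomorphic to one bundle $\mathcal A$.

The base locus of $\mathcal A$ lies in $\{x\}\cap\{x'\}=\emptyset$. Since $\mathcal A^n=1$, the complete linear system maps $X$ with degree one onto a nondegenerate $n$-dimensional variety of degree one. So it defines a birational morphism
\[
\psi:X\to\PP^n .
\]
For $x\in S$, the sections from $V^*$ are then all the sections of $\mathcal A$ that vanish at $x$. Therefore $\psi$ is a local biholomorphism at $x$, and $\pi_x$ is $\psi$ followed by a linear projection with centre $\psi(x)$.

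\smallskip\noindent\emph{Step 6: the form of the coframe.}
Use $\psi$ to view $\pi$ as a rational map on $\PP^n\times\PP^n$. Write $\pi=[\Omega(Z,Z')]$, where $\Omega$ is a $V$-valued bihomogeneous polynomial with coprime components. Its zero set has codimension at least two. So for general $Z$, the components of $\Omega(Z,\cdot)$ are still coprime.

By Step 5, for general $[Z]\in\psi(S)$ the map $\Omega(Z,\cdot)$ is therefore linear, with kernel $\C Z$. Since $\pi$ is symmetric, $\Omega$ has bidegree $(1,1)$. Since $\psi(S)$ is Zariski dense, $\Omega(Z,Z)=0$ identically. So $\Omega$ is an alternating bilinear form.

Near a general point of $S$, use affine coordinates on $\PP^n$. There $\kappa=\Omega(Z,dZ)$ is a coframe. The vectors $u(x,y)$ and $\Omega(Z(x),Z(y))$ are proportional. Letting $y\to x$ shows that $\theta(v)$ and $\kappa(v)$ are proportional for every tangent vector $v$. Hence $\theta=\varphi\kappa$ for a holomorphic function $\varphi$, and Lemma~\ref{SV} applies.
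\end{proof}

\section{Vanishing of the torsion}\label{torsion}

We return to the Hermitian metric. For the coframes of Section~\ref{linear},
\[
d\theta_l(\partial_i,\partial_k)=T^p_{ik}g_{p\bar l}.
\]
Suppose that \eqref{std} holds for every $w$. Setting $w=\bar z$ then gives a smooth $(1,0)$-form $\eta$ with
\begin{equation}\label{herm}
T^l_{ik}=\eta_i\delta_{kl}-\eta_k\delta_{il},\qquad \nabla_i\eta_k=-2\eta_i\eta_k .
\end{equation}

\begin{proposition}\label{kill}
If $H\equiv c\ne0$ and \eqref{herm} holds on an open set, then $T=0$ on that set.
\end{proposition}

\begin{proof}
Suppose that $\eta\ne0$ at some point. Choose a unitary frame there with $\eta_1=h\ne0$ and $\eta_k=0$ for $k>1$. All derivatives below are components of covariant derivatives.

Put $\beta_{k\bar j}=\nabla_{\bar j}\eta_k$. The Ricci commutation formula and \eqref{herm} give
\begin{equation}\label{ric}
\nabla_i\beta_{k\bar j}=-2\beta_{i\bar j}\eta_k-2\eta_i\beta_{k\bar j}-hR_{i\bar jk\bar1}.
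\end{equation}
By \eqref{QA} and \eqref{herm}, we have the tensor identity
\[
A^{jl}_{ik}=\beta_{k\bar j}\delta_{il}+\beta_{k\bar l}\delta_{ij}-\beta_{i\bar j}\delta_{kl}-\beta_{i\bar l}\delta_{kj}.
\]
In particular,
\begin{gather*}
Q^{11}_{21}=-\beta_{2\bar1},\qquad
Q^{12}_{21}=c+\tfrac12(\beta_{1\bar1}-\beta_{2\bar2}),\qquad
Q^{22}_{12}=-\beta_{1\bar2},\\
Q^{22}_{22}=2c,\qquad
R_{1\bar12\bar1}=\tfrac12Q^{11}_{12}=\tfrac12\beta_{2\bar1}.
\end{gather*}
Since $T(e_1,e_2)=he_2$, identity \eqref{B2} gives
\[
\nabla_1Q^{jl}_{2k}-\nabla_2Q^{jl}_{1k}=-hQ^{jl}_{2k}.
\]
The part of $Q$ that is symmetric in the lower indices is parallel. Taking $k=1$ and $k=2$, we therefore obtain
\begin{equation}\label{tr}
\nabla_1Q^{jl}_{21}=-hQ^{jl}_{21},\qquad \nabla_2Q^{jl}_{12}=hQ^{jl}_{22}.
\end{equation}
We compare three components of \eqref{tr} with \eqref{ric}.

\smallskip
(i) The first equation of \eqref{tr} with $(j,l)=(1,1)$ gives $\nabla_1\beta_{2\bar1}=-h\beta_{2\bar1}$. Equation \eqref{ric} gives $\nabla_1\beta_{2\bar1}=-\frac52h\beta_{2\bar1}$. Hence $\beta_{2\bar1}=0$.

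\smallskip
(ii) The second equation of \eqref{tr} with $(j,l)=(2,2)$ gives $\nabla_2\beta_{1\bar2}=-2hc$. Equation \eqref{ric} gives $\nabla_2\beta_{1\bar2}=-2h\beta_{2\bar2}-hR_{2\bar21\bar1}$. Hence
\[
R_{2\bar21\bar1}=2c-2\beta_{2\bar2}.
\]

(iii) The first equation of \eqref{tr} with $(j,l)=(1,2)$ gives
\[
\nabla_1\beta_{1\bar1}-\nabla_1\beta_{2\bar2}=-h(2c+\beta_{1\bar1}-\beta_{2\bar2}).
\]
Equation \eqref{ric} gives
\begin{equation}\label{last}
\nabla_1\beta_{1\bar1}=-4h\beta_{1\bar1}-hc,\qquad
\nabla_1\beta_{2\bar2}=-2h\beta_{2\bar2}-hR_{1\bar22\bar1}.
\end{equation}
Hence
\[
R_{1\bar22\bar1}=3\beta_{1\bar1}-\beta_{2\bar2}-c .
\]

By \eqref{B1}, $R_{1\bar22\bar1}-R_{2\bar21\bar1}=\beta_{2\bar2}$. Substituting (ii) and (iii) yields $\beta_{1\bar1}=c$. In (i), the index $2$ may be replaced by any $k>1$. So $\beta_{k\bar1}=c\,\delta_{k1}$. In invariant form,
\[
\sum_j\beta_{k\bar j}\eta_j=c\,\eta_k
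\]
in every unitary frame on the open set $\{\eta\neq0\}$.

Apply $\nabla_1$ to this identity at our point. The terms containing $\nabla_1\eta=-2h\eta$ cancel, and the component $k=1$ gives $\nabla_1\beta_{1\bar1}=0$. But \eqref{last} gives $\nabla_1\beta_{1\bar1}=-5hc\ne0$. This is a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the set of points that have no null pair. It is open and nonempty. Near a point of $U$, the coframes of Section~\ref{linear} satisfy \eqref{sq} and \eqref{nz}. Theorem~\ref{hol} gives \eqref{herm}, and Proposition~\ref{kill} gives $T=0$.

So $T=0$ on $U$. By \eqref{QA}, $A=0$ on $U$, and hence on its closure. By \eqref{null}, the closure is contained in $U$. Since $M$ is connected, $U=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
(1) The map $R\mapsto A$ is a real affine surjection from $\mathcal R_c$ onto the complex vector space $\Hom(\Lambda^2\C^n,\operatorname{Sym}^2\C^n)$. A preimage of $A$ is
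\[
R^c_{i\bar jk\bar l}+\tfrac14A^{jl}_{ik}+\tfrac14\overline{A^{ik}_{jl}} .
\]
Condition \eqref{null} is algebraic in $(A,[x],[y])$. It has no solution with $[x]=[y]$. For fixed $[x]\ne[y]$, it consists of $n(n+1)/2$ independent complex affine equations on $A$.

Projection along $\PP^{n-1}\times\PP^{n-1}$ is proper. So the tensors $A$ with a null pair form a complex algebraic set of complex codimension at least
\[
\tfrac12n(n+1)-(2n-2)=\tfrac12(n^2-3n+4).
\]
This set does not contain $A=0$.

(2) As in \cite[Lemma 2.3]{BGKN}, use a quadratic metric: take $g_{k\bar l}=\delta_{kl}-R_{i\bar jk\bar l}z^i\bar z^j$ near $0$.

(3) This follows from Theorem~\ref{main}, since a K\"ahler metric with $H\equiv c$ has curvature $R^c$, and the space forms realize $R^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
(a) Let $x,y$ be a null pair of unit vectors. Polarizing the definition in $u$ gives $R(x,\bar y,y,\bar x)=-B(x,y)$. This number is real, so it also equals its conjugate $R(y,\bar x,x,\bar y)$. Polarizing \eqref{pol} gives
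\[
B(x,y)+R(x,\bar y,y,\bar x)+R(y,\bar x,x,\bar y)+B(y,x)=2c\bigl(1+|g(x,\bar y)|^2\bigr).
\]
Therefore $|B(y,x)-B(x,y)|\ge2|c|$. So the given point has no null pair, and Theorem~\ref{main} applies.

If $K/3<|B|\le K$ at a point, then $B$ has constant sign there and $|c|>K/3$. Its oscillation is then less than $2K/3<2|c|$.

\smallskip
(b) Below, $C$ denotes constants that depend only on $n$. By \eqref{B2} and \eqref{QA}, with the upper indices $j,l$ suppressed,
\[
D_{pik}:=\nabla_pA_{ik}-\nabla_iA_{pk}=-2T^r_{pi}Q_{rk}.
\]
Since $A_{ik}$ is skew, $2\nabla_pA_{ik}=D_{pik}-D_{ikp}+D_{kpi}$. Hence
\[
|\nabla^{1,0}A|\le C|T|(|c|+|A|).
\]
By \eqref{QA}, $|A|^2=-2\sum\overline{A^{jl}_{ik}}\,\nabla_{\bar j}T^l_{ik}$. We integrate this by parts. The Chern divergence differs from the divergence with respect to the volume form by a trace of $T$. So
\[
\int_M|A|^2\le C\int_M|T|\bigl(|\nabla^{1,0}A|+|T||A|\bigr)\le C\int_M|T|^2(|c|+|A|).
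\]
By the Cauchy--Schwarz inequality and the hypothesis,
\[
\int_M|A|^2\le C(\sqrt{\varepsilon_n}+\varepsilon_n)\,c^2\operatorname{Vol}(M).
\]
For small $\varepsilon_n$, there is thus a point where $|A|<|c|$. That point has no null pair.

\smallskip
(c) The isotropy representation at the fixed point $p$ is faithful. So its weights $\chi_1,\dots,\chi_n$ form a basis of the character lattice. In a unitary basis of weight vectors, invariance forces $A^{jl}_{ik}=0$ unless $\{j,l\}=\{i,k\}$.

Fix $i\ne k$. The component through $p$ of the fixed set of $\ker\chi_i\cap\ker\chi_k$ is a compact complex surface $F$, tangent to $e_i$ and $e_k$. Along $F$, the weight decomposition makes $T^{1,0}F$ a holomorphic and orthogonal direct summand of $T^{1,0}M$. So the Chern curvature of $F$ is the restriction of $R$.

A compact Hermitian surface with $H\equiv c\ne0$ is K\"ahler \cite{BG,ADM}. Hence $A^{ik}_{ik}=0$ at $p$. Thus $A=0$ at $p$, and Theorem~\ref{main} applies.

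\smallskip
(d) Locally $g=e^fg_0$ with $g_0$ K\"ahler. Then the first equation of \eqref{herm} holds with $\eta=\partial f$, and $\partial\eta=0$. The form $\eta$ is real analytic, being a multiple of the trace of $T$.

After complexification, each coframe of Section~\ref{linear} satisfies $d\theta=\eta\wedge\theta$ with $d\eta=0$. So locally $\theta=\varphi\,dz$ in suitable coordinates. This is the case
\[
\Omega\bigl((Z_0,z),(Z'_0,z')\bigr)=Z_0z'-Z_0'z
\]
of Lemma~\ref{SV}. Hence \eqref{herm} holds, and Proposition~\ref{kill} gives $T=0$.
\end{proof}

\section{The remaining case}\label{limit}

Hypothesis \eqref{nz} cannot be dropped from Theorem~\ref{hol}. On $\{z_1\neq0\}\subset\C^3$, consider the coframe
\[
\theta=(z_1dz_1,\ z_1dz_2,\ dz_3).
\]
It does not satisfy \eqref{std}. Nevertheless, \eqref{sq} has the solution
\begin{align*}
(\Phi v)_{jl}&=\tfrac12\bigl(z_1z_jv_l+z_1z_lv_j-v_1z_jz_l\bigr)&&(j,l\le2),\\
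(\Phi v)_{3l}&=z_3v_l&&(l\le3).
\end{align*}
This is not a counterexample to the conjecture, since it is only a coframe on one slice. It shows that a proof of the full conjecture along these lines must handle further coframes.

By Theorem~\ref{main}, any counterexample, local or compact, has a null pair at every point. In particular, its bisectional curvature oscillates by at least $2|c|$ at every point.

\begin{thebibliography}{BGKN}

\bibitem[ADM]{ADM} V. Apostolov, J. Davidov and O. Mu\v skarov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 348 (1996), 3051--3063.

\bibitem[BG]{BG} A. Balas and P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. 190 (1985), 39--43.

\bibitem[BGKN]{BGKN} M. Brozos-V\'azquez, P. Gilkey, H. Kang and S. Nik\v cevi\'c, \emph{Geometric realizations of Hermitian curvature models}, arXiv:0812.2743.

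\bibitem[CCN]{CCN} H. Chen, L. Chen and X. Nie, \emph{Chern--Ricci curvatures, holomorphic sectional curvature and Hermitian metrics}, Sci. China Math. 64 (2021), 763--780.

\bibitem[CZ]{CZ} S. Chen and F. Zheng, \emph{Hermitian threefolds with constant holomorphic sectional curvature}, arXiv:2609.39282.

\bibitem[HW]{HW} Z. Huang and X. Wan, \emph{Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature}, arXiv:2606.24425.

\bibitem[Mo]{Mo} C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem[QT]{QT} X. Qin and Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.

\bibitem[W]{W} H. Wang, \emph{Bismut-torsion-parallel Hermitian manifolds with constant Chern holomorphic sectional curvature}, arXiv:2608.13386.

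\end{thebibliography}
\end{document}
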